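\documentclass[11pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\IA}{\mathbb{A}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Dch}{\mathcal{D}^{ch}}
\newcommand{\Dloc}{\mathcal{D}^{ch}_{\mathrm{loc}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\hf}{\mathfrak{h}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\uf}{\mathfrak{u}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\HDS}{H^0_{\mathrm{DS}}}
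\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\lb}[2]{\{#1\,{}_\lambda\,#2\}}

\title{Inverse Hamiltonian reduction in type A by gauge transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short algebraic proof of a theorem of Butson and Nair: the affine W-algebra of $\mathfrak{gl}_N$ attached to a partition embeds into the W-algebra of any partition obtained by raising one box, tensored with a localized $\beta\gamma$-system. The proof works at every level, for $\hbar$-adic and ordinary W-algebras alike. It consists of explicit changes of variables in the Drinfeld--Sokolov complex, and needs neither deformation theory nor screening operators. The same argument covers equivariant W-algebras and the reductions of Weyl modules.
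\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G=\mathrm{GL}_N$ and $\gf=\mathfrak{gl}_N$. Drinfeld--Sokolov reduction attaches to a partition $\mu=[\mu_1\ge\mu_2\ge\cdots]$ of $N$ and a level $k\in\IC$ an affine W-algebra $\WW^k_\mu$, together with an $\hbar$-adic version $\WW^k_{\hbar,\mu}$. Regard partitions as dominant coweights. Adding a positive coroot $\alpha=\epsilon_i-\epsilon_j$ then moves one box from row $j$ to row $i<j$, and we put $\len\alpha=j-i$.

\emph{Inverse Hamiltonian reduction} realizes the W-algebra of $\mu$ in terms of the W-algebra of $\mu+\alpha$ and free fields. Write $\Dloc(\IA^\ell)$ for the $\beta\gamma$-system of rank $\ell$ with one of the fields $\gamma$ inverted. We prove the following theorem, which at generic level is the main result of Butson and Nair \cite[Theorem 1.1]{BN}.

\begin{thm}\label{thm:main}
Suppose that $\mu$ and $\mu+\alpha$ are partitions of $N$, where $\alpha$ is a positive coroot. For every $k\in\IC$ there is an embedding of $\hbar$-adic vertex algebras
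\[
\WW^k_{\hbar,\mu}\hookrightarrow \WW^k_{\hbar,\mu+\alpha}\,\hat\otimes\,\Dloc(\IA^{\len\alpha})~.
\]
The same holds for the ordinary vertex algebras, with the uncompleted tensor product.
\end{thm}

The idea is visible for $N=2$. Imposing the constraint $E_{12}(z)=\gamma(z)$ on the product of $V^k(\gf)$ with a $\beta\gamma$-system merely removes the $\beta\gamma$-system, and returns $V^k(\gf)$. Once $\gamma$ is inverted, the gauge transformation $\mathrm{diag}(\gamma,1)$ turns the constraint into $E_{12}(z)=1$. The result is now the principal W-algebra tensored with the localized $\beta\gamma$-system.

The general proof has three steps. First, a Fourier transform presents $\WW^k_\mu$ as a reduction by the nilpotent Lie algebra belonging to $\mu+\alpha$, at a character that depends on $\len\alpha$ fields $\gamma_r$. Second, after one of these fields is inverted, a gauge transformation makes the character constant. Third, exactness of a Koszul complex shows that inverting the field is injective on cohomology.

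The same steps apply with other coefficients in place of $V^k(\gf)$. Taking the chiral differential operators on $G$, we obtain the statement for the equivariant W-algebras of \cite{Ar}.

\begin{thm}\label{thm:equivariant}
For $\mu$, $\alpha$ and $k$ as above, there is an embedding
\[
\mathbf W^k_{\hbar,G,\mu}\hookrightarrow \mathbf W^k_{\hbar,G,\mu+\alpha}\,\hat\otimes\,\Dloc(\IA^{\len\alpha})
\]
of $\hbar$-adic vertex algebras which matches the currents of the remaining action of $G$ on the two sides.
\end{thm}

Both theorems are instances of one for the Kazhdan--Lusztig category $\KL_k$.

\begin{thm}\label{thm:KL}
Let $M\in\KL_k$ be induced from a representation of $G[\![z]\!]$; for example, let $M$ be a direct sum of Weyl modules. There is an embedding of $\WW^k_{\hbar,\mu}$-modules
\[
\HDS(M,\mu)\hookrightarrow \HDS(M,\mu+\alpha)\,\hat\otimes\,\Dloc(\IA^{\len\alpha})~,
\]
natural in $M$. It is a homomorphism of vertex algebras whenever $M$ is a vertex algebra object.
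\end{thm}

These two theorems also hold for ordinary vertex algebras. There, at generic level, every object of $\KL_k$ is a sum of Weyl modules. The counterpart of Theorem \ref{thm:KL} in \cite{BN} is stated without a hypothesis on $M$, but at arbitrary level one is needed; see Remark \ref{rem:hypothesis}.

\subsection{Relation to other work}

Inverse reduction goes back to Semikhatov \cite{Se} and Adamovi\'c \cite{Ad}. Comparisons of screening operators established it for hook-type partitions \cite{Fe}, for $\mathfrak{sl}_4$ \cite{FFFN}, and for reductions of Virasoro type \cite{FKN}. The only earlier proof for all $\mu$ and $\alpha$ that we know of is the one in \cite{BN}. It combines sheaves of vertex algebras on arc spaces with two companion papers, one on slices in the affine Grassmannian \cite{BNfin} and one on the deformation theory of chiral quantizations \cite{BNdef}. We keep from \cite{BN} the principle that the embedding should be a localization, but use no result of these three papers. Beyond the definitions, our tools are Wick's formula, the PBW theorem and the Koszul complex.

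Pairs of gradings like those in Section \ref{ssec:exchange} were used to prove reduction by stages, the passage from the smaller orbit to the larger one, by Genra and Juillard \cite{GJ} and by Fasquel and Nakatsuka \cite{FN}. In particular, the two abelian subalgebras paired by the nilpotent element appear in \cite{FN}, where they are studied at generic level through Wakimoto realizations.

Proposition \ref{prop:exchange} is a chiral form of \emph{root exchange} in the theory of Whittaker models \cite{GRS}. It is modelled on the argument of Gomez, Gourevitch and Sahi \cite{GGS}, who change the polarization of a Heisenberg group in order to pass from one grading to another. The auxiliary fields in its proof play the part of the neutral fields of \cite{KRW}. Automorphisms of a Drinfeld--Sokolov complex were used to split off a tensor factor, in a different situation, in \cite{ACF}. Formula \eqref{eq:Delta} is a variant of Li's $\Delta$-operator \cite{Li97}.

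\section{Preliminaries}

\subsection{Vertex algebras and free fields}

We treat two settings at once. In the \emph{ordinary setting} the ground ring is $R=\IC$, and $\hbar=1$. In the \emph{$\hbar$-adic setting} \cite{Li04} it is $R=\IC[\![\hbar]\!]$, modules are flat and complete, and tensor products are completed. In that setting, finiteness conditions such as locality, generation, integrability and local nilpotence are understood modulo each power of $\hbar$. We write $\overline M=M$ in the first setting and $\overline M=M/\hbar M$ in the second, and usually omit $\hbar$ from the names of algebras.

Juxtaposition denotes the normally ordered product, nested from the right. For $n\ge0$ we put
\[
a_{[n]}=\hbar^{-1}a_{(n)}~,\qquad \lb{a}{v}=\sum_{n\ge0}\frac{\lambda^n}{n!}\,a_{[n]}v~.
\]
We use this notation only for $a$ in the subalgebra generated by the currents and free fields below. In the $\hbar$-adic setting such elements are central modulo $\hbar$, so the division is possible. The operator $a_{[0]}$ is a derivation of all products. In a tensor product $A\otimes B$, for even $a\in A$ and $\phi\in B$, we have
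\begin{equation}\label{eq:tensor}
(\phi a)_{[0]}v=\sum_{n\ge0}\frac{\partial^n\phi}{n!}\,(a_{[n]}v)\quad(v\in A)~,\qquad
(\phi a)_{[0]}w=\sum_{n\ge0}(\phi_{[n]}w)\,\frac{\partial^na}{n!}\quad(w\in B)~.
\end{equation}

The $\beta\gamma$-system $\Dch(\IA^\ell)$ is freely generated by even fields $\beta_r,\gamma_r$, $1\le r\le\ell$, with
\[
\lb{\beta_r}{\gamma_{r'}}=\delta_{rr'}=-\lb{\gamma_{r'}}{\beta_r}
\]
and all other brackets zero. As an $R$-module it is the polynomial ring in the $\partial^n\beta_r$ and $\partial^n\gamma_r$. Its products are bidifferential operators, by Wick's formula. The same operators define a vertex algebra $\Dloc(\IA^\ell)$ on the ring obtained by inverting $\gamma_1$; see \cite[\S3]{MSV}. This is the localization used in \cite{BN}, whose generators $e^\pm$ and $p$ are $\gamma_1^{\pm1}$ and $\gamma_1\beta_1+\frac\hbar2\gamma_1^{-1}\partial\gamma_1$.

For a finite-dimensional vector space $\mf$, the ghost system $\Cl(\mf)$ is freely generated by odd fields $b_x$ and $c^\xi$, linear in $x\in\mf$ and $\xi\in\mf^*$. They have cohomological degrees $-1$ and $1$, and $\lb{b_x}{c^\xi}=\xi(x)$, while the $b$'s commute among themselves, as do the $c$'s. Given a basis $(x_a)$ of $\mf$, we write $b_a$ and $c^a$ for the ghosts of this basis and of its dual.

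\subsection{The Kazhdan--Lusztig category}

Put $(x,y)=\mathrm{tr}(xy)$. The affine vertex algebra $V^k(\gf)$ is freely generated by currents $x\in\gf$ with $\lb{x}{y}=[x,y]+\hbar k(x,y)\lambda$. Nothing below changes if $k(\cdot,\cdot)$ is replaced by another invariant symmetric form.

The category $\KL_k$ consists of the $V^k(\gf)$-modules on which the operators $x_{[n]}$, for $x\in\gf$ and $n\ge0$, are defined and integrate to an algebraic action of $G[\![z]\!]$. A \emph{vertex algebra object} is a vertex algebra with a homomorphism from $V^k(\gf)$ that makes it an object of $\KL_k$.

An algebraic representation $E$ of $G[\![z]\!]$ gives an \emph{induced} object $M=\Ind E$, the universal module generated by $E$ with $x_{[n]}$ acting on $E$ as $xz^n$. Let $F_p\overline M$ be spanned by the products of at most $p$ negative modes applied to $E$. Then $F_{-1}\overline M=0$, and the commutation relations and the PBW theorem give
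\begin{equation}\label{eq:PBW}
x_{[n]}F_p\overline M\subset F_p\overline M\quad(n\ge0)~,\qquad \gr\overline M=\Sym(z^{-1}\gf[z^{-1}])\otimes E~.
\end{equation}
Examples are $V^k(\gf)=\Ind\IC$, the Weyl modules, and the algebra $\Dch_k(G)=\Ind\OO(G[\![z]\!])$ of chiral differential operators on $G$ \cite{AG}.

\subsection{Drinfeld--Sokolov reduction}\label{ssec:DS}

Fix a vertex algebra object $V$ of $\KL_k$. Given a basis of $\IC^N$, let $\hf$ denote the diagonal matrices, and let $\uf$ denote the strictly upper triangular matrices for some ordering of the basis. Let $\mf\subset\uf$ be an $\hf$-stable subalgebra, with basis $(x_a)$. In $V\otimes\Cl(\mf)$ put
\[
Q_\mf=\sum_a x_ac^a-\frac12\sum_{a,a'}b_{[x_a,x_{a'}]}c^ac^{a'}~,\qquad
c_\mf(u)=\sum_a(u,x_a)\,c^a\quad(u\in\gf)~.
\]
These elements do not depend on the basis of $\mf$. We call $u$ a \emph{character} of $\mf$ if $(u,[\mf,\mf])=0$. The standard BRST computation \cite{KRW} gives $\lb{Q_\mf}{Q_\mf}=0$, and $\lb{Q_\mf}{c_\mf(u)}=0$ for every character $u$. The Drinfeld--Sokolov complex is
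\[
C(\mf,u)=V\otimes\Cl(\mf)~,\qquad d=\big(Q_\mf-c_\mf(u)\big)_{[0]}~.
\]
When a differential is given in the form $Q_{[0]}$, we call $Q$ its \emph{charge}. An isomorphism of vertex algebras that matches the charges is an isomorphism of complexes.

\subsection{Pyramids and W-algebras}

A \emph{pyramid} of shape $\mu$ consists of nested intervals of integers $I_1\supseteq I_2\supseteq\cdots$ with $|I_r|=\mu_r$, and a basis $(v_{r,p})_{p\in I_r}$ of $\IC^N$. We say that $v_{r,p}$ lies in row $r$. The pyramid determines a grading of $\IC^N$, hence of $\gf$, and a nilpotent $f\in\gf_{-1}$ of Jordan type $\mu$, by
\[
\deg v_{r,p}=p~,\qquad fv_{r,p}=v_{r,p-1}~.
\]
Here and below, symbols whose indices are out of range are zero. These gradings are the even good gradings of \cite{EK}. We set
\[
\HDS(V,\mu)=H^0\big(C(\gf_{>0},f)\big)~,
\]
and likewise for modules. For $V=V^k(\gf)$ this is $\WW^k_\mu$ or $\WW^k_{\hbar,\mu}$, according to the setting. For $V=\Dch_k(G)$ it is the equivariant W-algebra $\mathbf W^k_{G,\mu}$ or $\mathbf W^k_{\hbar,G,\mu}$.

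W-algebras are known not to depend on the good grading \cite{AKM,GJ}. Our method also shows directly that $\HDS(V,\mu)$ does not depend on the pyramid; see Appendix \ref{app:pyramid}.

\section{Drinfeld--Sokolov reduction for families of characters}

Keep the notation of Section \ref{ssec:DS}, and let $\DD$ be $\Dch(\IA^\ell)$ or $\Dloc(\IA^\ell)$. We extend $c_\mf$ to $\gf$-valued functions of the $\gamma_r$ by $c_\mf(\phi u)=\phi\,c_\mf(u)$. If such a function $u$ takes values in the characters of $\mf$, then the charge $Q_\mf-c_\mf(u)$ still has zero bracket with itself, because the $\gamma_r$ commute. It defines a complex
\[
C(\mf,u;\DD)=V\otimes\Cl(\mf)\otimes\DD~.
\]
For constant $u$ this is $C(\mf,u)\otimes\DD$, with zero differential on $\DD$.

\subsection{Gauge transformations}

For $t\in\hf\oplus\uf$ normalizing $\mf$, define the total current
\[
\hat t=t+\sum_ab_{[t,x_a]}c^a~.
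\]

\begin{lem}\label{lem:currents}
For two such elements $t,t'$, and for $x\in\mf$ and $u\in\gf$, we have
\begin{gather*}
\lb{\hat t}{b_x}=b_{[t,x]}~,\qquad \lb{\hat t}{c_\mf(u)}=c_\mf([t,u])~,\\
\lb{\hat t}{Q_\mf}=0~,\qquad \lb{\hat t}{\hat t'}=\widehat{[t,t']}+\kappa(t,t')\lambda~,
\end{gather*}
where $\kappa(t,t')\in R$ vanishes if $t\in\uf$.
\end{lem}

\begin{proof}
We may take $V=V^k(\gf)$. The first line follows from Wick's formula. It shows that $\hat t_{[0]}$ is the derivation induced by the natural action of $t$ on $\gf$, $\mf$ and $\mf^*$. As $Q_\mf$ and the map $t'\mapsto\hat t'$ are built from invariant tensors, this gives the second line at $\lambda=0$.

Give the currents and the $b$'s conformal weight one, and the $c$'s weight zero. Then $\hat t$, $\hat t'$ and $Q_\mf$ have weight one. The only remaining terms are therefore $\hat t_{[1]}Q_\mf$ and $\hat t_{[1]}\hat t'$, of weight zero. By cohomological degree, the first is a linear combination of the $c^a$ and the second is a scalar.

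The $\hf$-weights occurring in these two terms are sums of positive roots, and the sums are nonempty if $t\in\uf$. Since the weights of $\mf^*$ are negative roots, the first term vanishes. Since scalars have weight zero, the second vanishes when $t\in\uf$.
\end{proof}

\begin{prop}\label{prop:gauge}
Let $g$ and $\DD$ be one of the following:
\begin{enumerate}[(i)]
\item $g=\exp(\sum_{r=1}^\ell\gamma_rt_r)$ and $\DD=\Dch(\IA^\ell)$, where the $t_r\in\uf$ commute and normalize $\mf$;
\item $g=\gamma^h$ and $\DD=\Dloc(\IA^1)$, where $h\in\hf$ has integer entries.
\end{enumerate}
Then $V\otimes\Cl(\mf)\otimes\DD$ has an automorphism $\sigma_g$ which fixes $Q_\mf$ and the fields $\gamma$, and satisfies
\[
\sigma_g\big(c_\mf(u)\big)=c_\mf(\Ad_gu)\qquad(u\in\gf)~.
\]
In case (i), moreover, $\sigma_g(\beta_r)=\beta_r-\hat t_r$.
\end{prop}

\begin{proof}
(i) Consider the derivation $X=(\sum_r\gamma_r\hat t_r)_{[0]}$. By \eqref{eq:tensor} and Lemma \ref{lem:currents}, it kills $Q_\mf$, $\gamma_r$ and $\hat t_r$, and
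\[
X\beta_r=-\hat t_r~,\qquad Xb_x=\sum_r\gamma_rb_{[t_r,x]}~,\qquad Xc_\mf(u)=\sum_r\gamma_rc_\mf([t_r,u])~.
\]
Hence a power of $X$ kills each free field generator. For $v\in V$, the vector $X^pv$ is a combination of the vectors $t_{r_1[n_1]}\cdots t_{r_p[n_p]}v$, with coefficients polynomial in the $\partial^n\gamma_r$. These vanish for large $p$, since $\uf[\![z]\!]$ is the Lie algebra of a pro-unipotent subgroup of $G[\![z]\!]$. A derivation that is locally nilpotent on generators is locally nilpotent. Thus $\sigma_g=e^X$ is an automorphism, and it has the stated properties.

(ii) We repeat the construction with $\log\gamma$ in place of $\gamma_r$. To make sense of the logarithm, expand at $\gamma=1$. The substitution $\gamma=1+\eta\gamma'$, $\beta=\eta^{-1}\beta'$ defines an injection
\[
V\otimes\Cl(\mf)\otimes\Dloc(\IA^1)\hookrightarrow\big(V\otimes\Cl(\mf)\otimes\Dch(\IA^1)\big)(\!(\eta)\!)~.
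\]
(In the $\hbar$-adic setting we do this modulo each power of $\hbar$.) It preserves all products, as these are given by Wick's formula on both sides. The element $\phi=\log(1+\eta\gamma')$ is divisible by $\eta$, and so is the derivation $X=(\phi\hat h)_{[0]}$. Hence $e^{X}$ and $e^{-X}$ converge on the larger space and preserve all products.

We claim that they preserve the smaller algebra. It suffices to check this on generators. By \eqref{eq:tensor} and Lemma \ref{lem:currents},
\[
X\gamma^{\pm1}=0~,\qquad X\beta=-\gamma^{-1}\hat h~,\qquad X^2\beta=-\kappa(h,h)\gamma^{-2}\partial\gamma~,\qquad X^3\beta=0~.
\]
If $v$ lies in $V$ or is a ghost generator, then, since the operators $\hat h_{[n]}$ commute,
\begin{equation}\label{eq:Delta}
e^{\pm X}v=\gamma^{\pm\hat h_{[0]}}\exp\Big(\pm\sum_{n\ge1}\frac{\partial^{n-1}(\gamma^{-1}\partial\gamma)}{n!}\,\hat h_{[n]}\Big)v~.
\end{equation}
By integrability of $V$ and Lemma \ref{lem:currents}, the exponential is a finite sum on $v$, and $\hat h_{[0]}$ is diagonalizable with integer eigenvalues. This proves the claim.

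Let $\sigma_g$ be the restriction of $e^X$. It fixes $Q_\mf$ by \eqref{eq:tensor} and Lemma \ref{lem:currents}, and \eqref{eq:Delta} gives its value on $c_\mf(u)$.
\end{proof}

We extend $\sigma_g$ by the identity to any further tensor factors. Since it fixes all the fields $\gamma$, the formula for $\sigma_g(c_\mf(u))$ remains valid when $u$ depends on them.

\subsection{Root exchange}\label{ssec:exchange}

We first enlarge $\mf$ without changing the cohomology. Suppose that $\nf=\mf\rtimes\tf\subset\uf$, where $\tf$ is abelian with basis $(t_r)$. Let
\[
K(\tf)=\Cl(\tf)\otimes\Dch(\IA^{\dim\tf})~,\qquad\text{with charge }\ \sum_r\beta_rc^r~.
\]
As a complex, $K(\tf)$ is the free supercommutative algebra on the negative modes of its generators, with differential $\gamma_{r(-n)}\mapsto c^r_{(-n)}$ and $b_{r(-n)}\mapsto\beta_{r(-n)}$. By the Poincar\'e lemma it is the sum of $R|0\rangle$ and a contractible complex. Tensoring with $K(\tf)$ therefore leaves cohomology unchanged, as a vertex algebra.

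Now $\Cl(\nf)=\Cl(\mf)\otimes\Cl(\tf)$, and the definitions give $Q_\nf=Q_\mf+\sum_r\hat t_rc^r$. Proposition \ref{prop:gauge}(i), applied to the elements $-t_r$, thus yields an automorphism sending
\begin{equation}\label{eq:enlarge}
Q_\mf-c_\mf(u)+\sum_r\beta_rc^r\ \longmapsto\ Q_\nf-c_\mf\big(e^{-\sum_r\gamma_r\ad t_r}u\big)+\sum_r\beta_rc^r~.
\end{equation}
Here $u$ may depend on further fields $\gamma$. We compare two reductions by enlarging both Lie algebras to the same $\nf$.

\begin{prop}\label{prop:exchange}
Let $\gf=\bigoplus\gf_{p,q}$ be a $\IZ^2$-grading defined by two elements of $\hf$, with $\gf_{p,q}=0$ for $|p-q|>1$. Put
\[
\nf_1=\bigoplus_{p>0}\gf_{p,q}~,\qquad \nf_2=\bigoplus_{q>0}\gf_{p,q}~.
\]
Let $f\in\gf_{-1,-1}$ be such that $\ad f:\gf_{1,0}\to\gf_{0,-1}$ is injective, and let $s_1,\dots,s_\ell$ be a basis of a complement to its image. Then there is an isomorphism of vertex algebras
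\[
H^\bullet\big(C(\nf_1,f)\big)\cong H^\bullet\Big(C\big(\nf_2,\ f+\textstyle\sum_{r=1}^\ell\gamma_rs_r;\ \Dch(\IA^\ell)\big)\Big)~.
\]
\end{prop}

\begin{proof}
Let $\nf=\bigoplus_{p+q>0}\gf_{p,q}$, and order the basis of $\IC^N$ so that $\nf\subset\uf$. The hypothesis on the grading implies that $\gf_{0,1}$ and $\gf_{1,0}$ are abelian and that
\[
\nf=\nf_1\rtimes\gf_{0,1}=\nf_2\rtimes\gf_{1,0}~.
\]
Since $f$ pairs only with $\gf_{1,1}$, the elements $c_{\nf_1}(f)$ and $c_{\nf_2}(f)$ of $\Cl(\nf)$ coincide. We denote them by $c(f)$.

Choose a basis $y_{\ell+1},\dots,y_m$ of $\gf_{1,0}$, and put $s_r=[f,y_r]$ for $r>\ell$. Then $s_1,\dots,s_m$ is a basis of $\gf_{0,-1}$. Let $x_1,\dots,x_m$ be the dual basis of $\gf_{0,1}$. Write $c^r$ and $\tilde c^{\,r}$ for the ghosts dual to $x_r$ and $y_r$.

Tensor the first complex with $K(\gf_{0,1})$, whose even generators we call $\beta'_r,\gamma'_r$ for $1\le r\le m$. As $\gf_{-1,1}=0$, we have
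\[
e^{-\sum_r\gamma'_r\ad x_r}f=f-\sum_{r=1}^m\gamma'_r[x_r,f]~.
\]
The element $[x_r,f]$ pairs only with $\gf_{1,0}$, and $([x_r,f],y_{r'})=(x_r,s_{r'})=\delta_{rr'}$. So \eqref{eq:enlarge} turns the charge into
\begin{equation}\label{eq:first}
Q_\nf-c(f)+\sum_{r>\ell}\gamma'_r\tilde c^{\,r}+\sum_{r=1}^m\beta'_rc^r~.
\end{equation}

Tensor the second complex with $K(\gf_{1,0})$, whose even generators we call $\beta_r,\gamma_r$ for $\ell<r\le m$. As $\gf_{1,-1}=0$, we have
\[
e^{-\sum_{r>\ell}\gamma_r\ad y_r}\Big(f+\sum_{r\le\ell}\gamma_rs_r\Big)=f+\sum_{r=1}^m\gamma_rs_r~.
\]
Since $c_{\nf_2}(s_r)=c^r$, this time \eqref{eq:enlarge} turns the charge into
\begin{equation}\label{eq:second}
Q_\nf-c(f)+\sum_{r>\ell}\beta_r\tilde c^{\,r}-\sum_{r=1}^m\gamma_rc^r~.
\end{equation}

In both cases the underlying vertex algebra is $V\otimes\Cl(\nf)\otimes\Dch(\IA^m)$. The Fourier transform $\gamma'_r\mapsto\beta_r$, $\beta'_r\mapsto-\gamma_r$ is an isomorphism taking \eqref{eq:first} to \eqref{eq:second}.
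\end{proof}

\subsection{Localization}

In this subsection we abbreviate $\Dch=\Dch(\IA^\ell)$ and $\Dloc=\Dloc(\IA^\ell)$, and $u$ is a family of characters of $\mf$ that is polynomial in the $\gamma_r$.

\begin{lem}\label{lem:vanishing}
Suppose that $V$ is induced. Let $C$ be the quotient $C(\mf,u;\Dloc)/C(\mf,u;\Dch)$, or let $u$ be constant and $C=C(\mf,u)$. Then $H^{-1}(\overline C)=0$.
\end{lem}

\begin{proof}
Filter $\overline C$ by the filtration $F_p$ of its tensor factor $\overline V$. The terms of $d$ that act on this factor are
\[
\delta=\sum_a\sum_{n\ge0}x_{a(-n-1)}\,c^a_{[n]}\qquad\text{and}\qquad\sum_a\sum_{n\ge0}x_{a[n]}\,c^a_{(-n-1)}~.
\]
By \eqref{eq:PBW}, $d-\delta$ preserves the filtration, while $\delta$ maps $F_p$ to $F_{p+1}$. We have $c^a_{[n]}=\partial/\partial b_{a(-n-1)}$. So $\delta$ induces on $\gr\overline C$ the Koszul differential of the variables $x_{a(-n-1)}$, and $\gr\overline V$ is free over the polynomial ring in these variables. This Koszul complex is exact in positive degree in the $b$'s, and hence in negative cohomological degree.

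If $w\in F_p\overline C$ is a cocycle of degree $-1$, its symbol in $\gr_p\overline C$ is a Koszul cycle, and so a Koszul boundary. Thus $w-dw'\in F_{p-1}\overline C$ for some $w'\in F_{p-1}\overline C$. As $F_{-1}\overline C=0$, induction on $p$ shows that $w$ is a coboundary.
\end{proof}

\begin{cor}\label{cor:localization}
Suppose that $V$ is induced.
\begin{enumerate}[(i)]
\item The map $H^0(C(\mf,u;\Dch))\to H^0(C(\mf,u;\Dloc))$ is injective.
\item If $u$ is constant, then $H^0(C(\mf,u;\Dloc))=H^0(C(\mf,u))\otimes\Dloc$.
\end{enumerate}
\end{cor}

\begin{proof}
In the ordinary setting, (i) follows from the lemma and the long exact sequence, and (ii) is clear. In the $\hbar$-adic setting, let $C$ be either complex in the lemma. The lemma says that any $w\in C^{-1}$ with $dw\in\hbar C^0$ has the form $w=dw'+\hbar w''$. Iterating this, and using that $C$ is flat and complete, we obtain
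\[
H^{-1}(C)=0~,\qquad dC^{-1}\cap\hbar^nC^0=\hbar^n\,dC^{-1}\quad(n\ge0)~.
\]
The first equality gives (i) as before.

For $C=C(\mf,u)$, the second equality shows that $dC^{-1}$ is closed and saturated in $C^0$, so that $H^0(C)$ is flat and complete. A topological basis of $\Dloc$ identifies $C\otimes\Dloc$ with the complex of sequences in $C$ tending to zero. By the second equality again, such a sequence of coboundaries in $C^0$ is the coboundary of such a sequence in $C^{-1}$. Hence $H^0(C\otimes\Dloc)$ consists of the sequences in $H^0(C)$ tending to zero, which is (ii).
\end{proof}

\section{Inverse Hamiltonian reduction in type A}

Fix $\mu$ and $\alpha=\epsilon_i-\epsilon_j$, with $i<j$, such that $\nu=\mu+\alpha$ is a partition. Put $\ell=j-i$. Since $\nu$ is a partition, we have $\mu_j\ge1$ and
\begin{equation}\label{eq:dominant}
\mu_r>\mu_i\quad(r<i)~,\qquad\mu_r<\mu_j\quad(r>j)~.
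\end{equation}
From now on we label the fields of $\Dch(\IA^\ell)$ by $i\le r<j$, the inverted field being $\gamma_i$.

\subsection{Moving a box}\label{ssec:box}

Take a pyramid of shape $\mu$ with
\[
I_r=[0,\mu_r-1]\quad(r<i)~,\qquad I_r=[1,\mu_r]\quad(r\ge i)~.
\]
These intervals are nested by \eqref{eq:dominant}. Let $f$ be its nilpotent and $\deg_1$ its grading. Define a second grading by sliding row $j$ one step:
\[
\deg_2v_{r,p}=p-\delta_{rj}~.
\]
The resulting bigrading of $\gf$ has $\gf_{p,q}=0$ for $|p-q|>1$, and $f\in\gf_{-1,-1}$. Let $\nf_1$ and $\nf_2$ be as in Proposition \ref{prop:exchange}. For $i\le r<j$, let $s_r$ be the matrix unit $v_{r,1}\mapsto v_{j,1}$.

\begin{lem}\label{lem:complement}
The map $\ad f:\gf_{1,0}\to\gf_{0,-1}$ is injective, and $s_i,\dots,s_{j-1}$ form a basis of a complement to its image.
\end{lem}

\begin{proof}
The spaces $\gf_{1,0}$ and $\gf_{0,-1}$ have as respective bases the matrix units
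\[
y_{r,p}:v_{r,p-1}\mapsto v_{j,p}\qquad\text{and}\qquad s_{r,p}:v_{r,p}\mapsto v_{j,p}\qquad(r\ne j)~,
\]
and $[f,y_{r,p}]=s_{r,p-1}-s_{r,p}$. We may therefore treat each $r$ separately. By \eqref{eq:dominant}, the ranges of $p$ are as follows.
\[
\begin{array}{c|c|c}
 & y_{r,p} & s_{r,p}\\ \hline
r<i & 1\le p\le\mu_j & 1\le p\le\mu_j\\
i\le r<j & 2\le p\le\mu_j & 1\le p\le\mu_j\\
r>j & 2\le p\le\mu_r+1 & 1\le p\le\mu_r
\end{array}
\]
In the first and last cases, the matrix of $\ad f$ is square and triangular with diagonal entries $\pm1$. In the middle case, $\ad f$ is injective and its image consists of the combinations of the $s_{r,p}$ whose coefficients sum to zero. A complement is spanned by $s_{r,1}=s_r$.
\end{proof}

\begin{lem}\label{lem:newpyramid}
The grading $\deg_2$ and the element $f'=f+s_i$ are the grading and the nilpotent of a pyramid of shape $\nu$.
\end{lem}

\begin{proof}
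The intervals $I'_r=[0,\nu_r-1]$ for $r\le i$ and $I'_r=[1,\nu_r]$ for $r>i$ are nested, because $\nu_i>\nu_{i+1}$. Put
\[
v'_{i,0}=v_{j,1}~,\qquad v'_{j,p}=v_{j,p+1}-v_{i,p}\quad(1\le p\le\mu_j-1)~,
\]
and $v'_{r,p}=v_{r,p}$ for all other pairs with $p\in I'_r$. These vectors form a basis, with $\deg_2v'_{r,p}=p$ and $f'v'_{r,p}=v'_{r,p-1}$.
\end{proof}

\begin{lem}\label{lem:constant}
Let $u=f+\sum_{r=i}^{j-1}\gamma_rs_r$. There is an isomorphism of differential graded vertex algebras
\[
C\big(\nf_2,u;\Dloc(\IA^\ell)\big)\cong C\big(\nf_2,f';\Dloc(\IA^\ell)\big)~.
\]
\end{lem}

\begin{proof}
Let $h\in\hf$ be the projection onto row $i$. For $i<r<j$, let $t_r$ send $v_{r,p}$ to $v_{i,p}$ for all $p\in I_r$, and kill the other rows. These matrices preserve $\deg_2$, so they normalize $\nf_2$. They commute with $f$, since the intervals $I_i,\dots,I_{j-1}$ all start at $1$. For $i<r,r'<j$ we have
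\[
[h,s_i]=-s_i~,\qquad[h,s_r]=0~,\qquad[t_r,s_i]=-s_r~,\qquad[t_r,s_{r'}]=[t_r,t_{r'}]=0~.
\]
Putting $g_1=\gamma_i^{\,h}$ and $g_2=\exp(\sum_{i<r<j}\gamma_rt_r)$, we obtain
\[
\Ad_{g_1}u=f+s_i+\sum_{i<r<j}\gamma_rs_r~,\qquad\Ad_{g_2}\Ad_{g_1}u=f+s_i=f'~.
\]
Order the basis by decreasing $\deg_2$, with row $i$ first in each degree. Then $\uf$ contains $\nf_2$ and the $t_r$, so Proposition \ref{prop:gauge} applies. The automorphism $\sigma_{g_2}\sigma_{g_1}$ takes the charge $Q_{\nf_2}-c_{\nf_2}(u)$ to $Q_{\nf_2}-c_{\nf_2}(f')$.
\end{proof}

\subsection{Inverse Hamiltonian reduction for affine W-algebras}

\begin{thm}\label{thm:embedding}
Let $k\in\IC$, and let $V$ be a vertex algebra object of $\KL_k$ that is induced as a module. In either setting, there is an embedding of vertex algebras
\[
\Psi_V:\HDS(V,\mu)\hookrightarrow\HDS(V,\mu+\alpha)\otimes\Dloc(\IA^\ell)~.
\]
\end{thm}

\begin{proof}
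With $u$ as in Lemma \ref{lem:constant}, take the composite
\begin{align*}
\HDS(V,\mu)=H^0\big(C(\nf_1,f)\big)
&\cong H^0\big(C(\nf_2,u;\Dch(\IA^\ell))\big)&&\text{(Proposition \ref{prop:exchange}, Lemma \ref{lem:complement})}\\
&\hookrightarrow H^0\big(C(\nf_2,u;\Dloc(\IA^\ell))\big)&&\text{(Corollary \ref{cor:localization}(i))}\\
&\cong H^0\big(C(\nf_2,f';\Dloc(\IA^\ell))\big)&&\text{(Lemma \ref{lem:constant})}\\
&=\HDS(V,\nu)\otimes\Dloc(\IA^\ell)&&\text{(Corollary \ref{cor:localization}(ii), Lemma \ref{lem:newpyramid}).}
\end{align*}
Each map is a homomorphism of vertex algebras.
\end{proof}

Theorem \ref{thm:main} is the case $V=V^k(\gf)$.

\begin{rem}
The $\gamma_r$ are cocycles in $C(\nf_2,u;\Dch(\IA^\ell))$, and the gauge transformations fix them. They therefore define commuting fields $e_r\in\HDS(V,\mu)$ with $\Psi_V(e_r)=|0\rangle\otimes\gamma_r$. In the ordinary setting, $\Dloc(\IA^\ell)$ is obtained by inverting the operator $\gamma_{i(-1)}$, which commutes with $d$. Since localization is exact, $\Psi_V$ identifies its target with $\HDS(V,\mu)[e_{i(-1)}^{-1}]$.
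\end{rem}

\subsection{Inverse Hamiltonian reduction for the Kazhdan--Lusztig category}

All the maps that enter $\Psi_V$ are built from the modes of the currents and of the free fields. Hence $\Psi_V$ depends only on the $V^k(\gf)$-module underlying $V$, and is natural for maps of modules.

\begin{proof}[Proof of Theorem \ref{thm:equivariant}]
Apply Theorem \ref{thm:embedding} to $V=\Dch_k(G)$. A current $v$ of the second action of $G$ commutes with the currents used in the reduction. It is therefore the image of the vacuum under a map of modules $V^k(\gf)\to V$. By naturality, $\Psi_V([v])=[v]\otimes|0\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KL}]
If $M=\Ind E$, then the square-zero extension $V=V^k(\gf)\oplus M$ is a vertex algebra object, induced from $\IC\oplus E$. By naturality, $\Psi_V$ is the direct sum of the embedding of Theorem \ref{thm:main} and an embedding $\Psi_M$, which is natural in $M$. Since $\Psi_V$ preserves products, $\Psi_M$ is a map of modules over the W-algebra of $\mu$. If $M$ is itself a vertex algebra object, then $\Psi_M$ is the homomorphism that Theorem \ref{thm:embedding} attaches to $M$.
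\end{proof}

\begin{rem}\label{rem:hypothesis}
The hypothesis on $M$ was used only in Corollary \ref{cor:localization}, but it cannot be dropped at arbitrary level. Take $N=2$, $k=0$, $\mu=[1,1]$ and the trivial module $M=R$. Then $\HDS(M,\mu)=R$. In the complex for $\mu+\alpha=[2]$ we have $db=-|0\rangle$, so its cohomology vanishes.
\end{rem}

\appendix

\section{Independence of the pyramid}\label{app:pyramid}

\begin{prop}
In either setting, $\HDS(V,\mu)$ does not depend on the pyramid of shape $\mu$, up to an isomorphism natural in $V$.
\end{prop}

\begin{proof}
Two pyramids with the same intervals differ by an element of $G$, which acts on $V$ by an automorphism and identifies the two complexes. Translating all the intervals together changes nothing, so we may assume that $I_1$ starts at $0$.

Let $T$ be the set of nonempty rows that do not start at $0$. Sliding all of them one step to the left gives another pyramid with the same $f$. The two gradings form a bigrading with $\gf_{p,q}=0$ for $|p-q|>1$. Both $\gf_{1,0}$ and $\gf_{0,-1}$ split into blocks, consisting of the maps from a nonempty row $r\notin T$ to a row $j\in T$. For such a pair, $I_r$ contains both $I_j$ and $I_j-1$. As in the first case of the proof of Lemma \ref{lem:complement}, $\ad f$ is then bijective on the block.

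Proposition \ref{prop:exchange}, with $\ell=0$, now identifies the two reductions. After finitely many such steps, every row starts at $0$.
\end{proof}

\end{document}
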